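\documentclass[11pt]{article}

\usepackage{geometry,cite,enumerate}
\usepackage{amssymb,amsmath,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ez}{\mathbf e_z}

\numberwithin{equation}{section}

\title{A short proof of the thin film reduction for the
  Ginzburg-Landau energy with dipolar interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Muratov's theorem that the
  three-dimensional Ginzburg-Landau energy of a thin dipolar film is
  asymptotically equivalent to a non-local two-dimensional energy of
  the thickness average of the order parameter. The dipolar term is,
  up to a factor, the squared distance from the magnetization to the
  space of gradients. We bound this distance from both sides using one
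  explicit trial potential. The non-local term of the reduced model is
  exactly the Dirichlet energy of this potential outside the slab
  containing the film. No kernel is expanded, and the edge of the
  sample requires no separate analysis. Both halves of the theorem
  follow, with explicit constants.
\end{abstract}

\section{Introduction}
\label{sec:intro}

This note concerns thin films whose order parameter carries a dipole
moment normal to the film, as in uniaxial ferromagnets and
ferroelectrics. Near the transition temperature, such a film is
described by a Ginzburg-Landau energy coupled to a long-range dipolar
term. If the thickness $\delta$ is small, the dipolar term is local to
leading order. Its first correction, a negative multiple of the
squared $H^{1/2}$ seminorm, is what drives the formation of domain
patterns.

In micromagnetics, the leading order was identified by Gioia and James
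\cite{gj}. Kohn and Slastikov \cite{ks} compared the stray field
energy of a magnetization with that of its thickness average, and
Kn\"upfer, Muratov and Nolte \cite{kmn} justified the $H^{1/2}$
correction for periodic films. For the Ginzburg-Landau model in a
bounded sample, Muratov \cite[Theorem 2.1]{m} proved matching upper
and lower bounds in terms of a reduced energy with a cutoff at the
edge. This is the theorem that we reprove. The edge effects in
two-dimensional models with such a cutoff were later studied in
\cite{dms}.

The proof in \cite{m} treats the dipolar term in two stages. First,
the order parameter is replaced by its cut-off version. The
interaction between the discarded edge layer and the bulk is estimated
in real space, by means of a second cutoff and a splitting of the
dipole kernel into near and far fields \cite[Lemma 3.5]{m}. Second,
the magnetostatic equation is solved in Fourier variables, its Green's
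function is expanded, and three terms and a remainder are evaluated
\cite[Lemma 4.1]{m}. A similar Fourier argument is used in \cite{kmn}.

Here both stages are replaced by Lemma \ref{l:key}, in which the true
stray field is never computed. We take the primitive in $z$ of the
cut-off order parameter, continue it harmonically above and below the
film, and use the result as a trial potential. Since only the trial
potential is cut off, and the order parameter is left alone, there is
no edge-bulk interaction to estimate. The edge layer enters solely
through its $L^2$ norm.

The tools are classical. Bounding the magnetostatic energy by
irrotational and solenoidal trial fields is a method of Brown
\cite{brown}. Di Fratta, Muratov, Rybakov and Slastikov \cite{dmrs}
established such principles under minimal assumptions and used them to
find the leading order, local limit for thin shells; theirs is the
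closest work in method that we know of. The description of the
$H^{1/2}$ seminorm by harmonic extension is standard. Our contribution
is the choice of trial fields, which captures the next order and the
edge at once. The remaining steps, namely Jensen's and Poincar\'e's
inequalities for the local terms and a reflection across the edge,
follow \cite{m} and are given in full.

The theorem is stated in Sec.~\ref{sec:main}. Sec.~\ref{sec:prelim}
recalls Brown's bounds and the geometry of the edge, and
Sec.~\ref{sec:proof} contains the proof.

\section{Main result}
\label{sec:main}

Let $D \subset \R^2$ and $\Omega \subset \R^3$ be bounded open sets
with $C^2$ boundaries, not necessarily connected, such that
\[
  D \times (0,\delta) \subset \Omega \subset (D + B_\delta) \times
  (0,\delta).
\]
Functions on $\Omega$ or $D$ are extended by zero in all non-local
terms. Fix $\gamma > 0$ and put $W(t) := \frac14 (1-t^2)^2$. The
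energy of $\phi \in H^1(\Omega)$ is
\begin{align}
  \label{E3}
  \mathcal E(\phi) := \int_\Omega \Big( \frac12 |\nabla \phi|^2 +
  W(\phi) \Big) d^3 r - \frac{\gamma}{2} N(\phi), \qquad
  N(\phi) := \int_{\R^3} \big( \phi^2 - \partial_z \phi \,
  (-\Delta)^{-1} \partial_z \phi \big) \, d^3 r .
\end{align}

For $t > 0$, let
$D_t := \{ \mathbf r \in D : \operatorname{dist}(\mathbf r, \partial
D) > t \}$ and $\Omega_t := D_t \times (0,\delta)$. The cutoff is
$\chi_\delta(\mathbf r) := \eta(\delta^{-1}
\operatorname{dist}(\mathbf r, \R^2 \setminus D))$, where $\eta$ is
smooth, $\eta = 0$ on $(-\infty,1]$, $\eta = 1$ on $[2,\infty)$ and
$0 \le \eta' \le 2$. For $f \in H^1(\R^2)$ we write
\begin{align}
  \label{half}
  [f]^2 := \frac{1}{4\pi} \int_{\R^2} \int_{\R^2}
  \frac{(f(\mathbf r) - f(\mathbf r'))^2}{|\mathbf r - \mathbf r'|^3}
  \, d^2 r \, d^2 r'
  = \int_{\R^2} |\mathbf k| \, |\widehat f(\mathbf k)|^2
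  \frac{d^2 k}{(2\pi)^2},
\end{align}
where
$\widehat f(\mathbf k) = \int e^{-i \mathbf k \cdot \mathbf r} f \,
d^2 r$; the equality is the standard one \cite[Sec.~7.12]{ll}. The
reduced energy of $\bar\phi \in H^1(D)$, with parameter $\alpha > 0$,
is
\begin{align}
  \label{E2}
  E(\bar\phi) := \int_D \Big( \frac12 (1 - \alpha \delta^2)
  |\nabla \bar\phi|^2 + W(\bar\phi) \Big) d^2 r
  - \frac{\gamma \delta}{4} [\chi_\delta \bar\phi]^2 .
\end{align}

\begin{theorem}
  \label{t:main}
  Let $\alpha = 1 + \gamma$ and $\beta = 10$. For all sufficiently
  small $\delta > 0$, depending only on $D$ and $\gamma$, the
  following hold.
  \begin{enumerate}[(i)]
  \item If $\phi \in H^1(\Omega) \cap L^\infty(\Omega)$ and
    $\bar\phi := \delta^{-1} \int_0^\delta \phi(\cdot,z) \, dz$ in
    $D$, then
    \begin{align}
      \label{lower}
      \mathcal E(\phi) \ge E(\bar\phi) \delta - \beta \gamma \delta^2
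      \| \phi \|_{L^\infty(\Omega)}^2 |\partial D| .
    \end{align}
  \item For every $\bar\phi \in H^1(D) \cap L^\infty(D)$ there is
    $\phi \in H^1(\Omega) \cap L^\infty(\Omega)$ with
    $\| \phi \|_{L^\infty(\Omega)} \le \| \bar\phi \|_{L^\infty(D)}$
    and $\phi(x,y,z) = \bar\phi(x,y)$ for $(x,y) \in D$, such that
    \begin{align}
      \label{upper}
      \mathcal E(\phi)
      & \le (1 - 2\alpha\delta^2)^{-1} E(\bar\phi) \delta \notag \\
      & \quad + \beta \delta^2 (1 + \gamma^2) \big( 1 +
        \| \bar\phi \|_{L^\infty(D)}^4 \big) |\partial D|
        + \beta \delta \| \nabla \bar\phi \|_{L^2(D \setminus
        D_\delta)}^2 .
    \end{align}
  \end{enumerate}
\end{theorem}

This is \cite[Theorem 2.1]{m}, with the universal constants in
$\alpha = \alpha_1 + \gamma\alpha_2$ equal to
$\alpha_1 = \alpha_2 = 1$. There the last term of \eqref{upper} is
printed with the $H^1$ norm of $\nabla\bar\phi$, which is at least as
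large as the $L^2$ norm used here. The threshold for $\delta$ depends
on $D$ and $\gamma$ in the original proof as well. Ours is given in
\eqref{small}.

\section{Preliminaries}
\label{sec:prelim}

We write $\| \cdot \|_A$ for the norm of $L^2(A)$,
$\nabla' := (\partial_x, \partial_y)$ and
$S := \R^2 \times (0,\delta)$. Functions of $(x,y)$ are also regarded
as $z$-independent functions on $S$.

We begin with the non-local term. As usual,\footnote{This agrees with
  the Coulomb integral of the measure $\partial_z \phi$, which is the
  definition adopted in \cite{m}. Indeed, for $\phi \in H^1(\Omega)$
  this measure has an $L^2$ density with respect to the sum of the
  volume measure on $\Omega$ and the area measure on $\partial\Omega$.
  That sum has a bounded Newtonian potential, so the Coulomb integral
  converges absolutely. Write $1/(4\pi|\mathbf r|)$ as the time
  integral of the heat kernel and apply Fubini's theorem to get the
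  Fourier expression.}
$\int \partial_z \phi \, (-\Delta)^{-1} \partial_z \phi$ is the
quadratic form with Fourier symbol $\xi_3^2 / |\xi|^2$. It therefore
equals $\| P(\phi \ez) \|_{\R^3}^2$, where $P$, with symbol
$\xi \otimes \xi / |\xi|^2$, is the orthogonal projection of
$L^2(\R^3;\R^3)$ onto gradient fields. The complementary projection
$Q := I - P$ annihilates gradients and fixes divergence-free fields,
and for every $\phi \in L^2(\R^3)$ we have
\begin{align}
  \label{NQ}
  N(\phi) = \| Q(\phi \ez) \|_{\R^3}^2 \le \| \phi \|_{\R^3}^2 .
\end{align}
This gives Brown's bounds \cite{brown} in the following form.

\begin{lemma}
  \label{l:brown}
  Let $\phi \in L^2(\R^3)$, $U \in H^1(\R^3)$ and
  $\mathbf b \in L^2(\R^3;\R^3)$ with $\nabla \cdot \mathbf b = 0$.
  Then
  \[
    2 \int_{\R^3} \phi \, b_z \, d^3 r - \| \mathbf b \|_{\R^3}^2
    \le N(\phi) \le \| \phi \ez - \nabla U \|_{\R^3}^2 .
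  \]
\end{lemma}

\begin{proof}
  For the first inequality, expand
  $\| Q(\phi \ez) - \mathbf b \|_{\R^3}^2 \ge 0$ and use
  $Q \mathbf b = \mathbf b$. For the second, note that
  $Q(\phi\ez) = Q(\phi\ez - \nabla U)$.
\end{proof}

Next, we recall the normal coordinates at the edge. Let $s$ be
arclength on $\partial D$, $\kappa$ the curvature, and $t$ the signed
distance to $\partial D$, positive outside $D$. Since $\partial D$ is
compact and of class $C^2$, there is $\rho = \rho(D) > 0$ such that
$(s,t)$ are $C^1$ coordinates on $\{|t| < \rho\}$, with metric
$J^2 ds^2 + dt^2$, where $J = 1 + t\kappa(s) \in [\frac23, \frac43]$.
From now on we assume that
\begin{align}
  \label{small}
  2\delta < \rho, \qquad 4\alpha\delta^2 \le 1, \qquad
  \delta \, |D + B_\delta| \le |\partial D| .
\end{align}
The set $\Omega \setminus \Omega_{2\delta}$ lies in
$\{ -2\delta \le t < \delta \} \times (0,\delta)$, so
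\begin{align}
  \label{vol}
  |\Omega \setminus \Omega_{2\delta}| \le 4 \delta^2 |\partial D| .
\end{align}
The reflection $t \mapsto -t$ extends any
$\bar\phi \in H^1(D) \cap L^\infty(D)$ to a function
$w \in H^1(D + B_\delta)$ with the same $L^\infty$ norm. In these
coordinates the Dirichlet integral is
$\int (J^{-1} w_s^2 + J w_t^2) \, ds \, dt$, and reflection changes
$J$ by a factor between $\frac12$ and $2$. Hence
\begin{align}
  \label{refl}
  \| \nabla w \|_{(D + B_\delta) \setminus D}^2 \le
  2 \| \nabla \bar\phi \|_{D \setminus D_\delta}^2 .
\end{align}

\section{Proof of Theorem \ref{t:main}}
\label{sec:proof}

The proof rests on the following lemma. It compares the dipolar energy
of one function, which may be discontinuous, with the reduced dipolar
energy of another.

\begin{lemma}
  \label{l:key}
  Let $\phi \in L^2(S)$ be extended by zero, let $\psi \in H^1(S)$
  have bounded support, and let
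  $\bar\psi := \delta^{-1} \int_0^\delta \psi(\cdot,z) \, dz$. Then
  \begin{align}
    \label{key}
    \Big| N(\phi) - \frac{\delta^2}{2} [\bar\psi]^2 \Big| \le
    \frac{\delta^2}{2} \| \nabla' \psi \|_S^2 + \| \phi - \psi \|_S^2 .
  \end{align}
\end{lemma}

\begin{proof}
  Put $f := \frac{\delta}{2} \bar\psi$ and
  $g := (-\Delta)^{1/2} f \in L^2(\R^2)$, so that
  $\widehat g = |\mathbf k| \widehat f$. The main term in \eqref{key}
  is then $2[f]^2$. In the slab, define
  \[
    U(\cdot,z) := \frac12 \int_0^\delta \operatorname{sgn}(z - z') \,
    \psi(\cdot,z') \, dz' .
  \]
  Then $\partial_z U = \psi$, $U(\cdot,\delta) = f$ and
  $U(\cdot,0) = -f$. By the Cauchy-Schwarz inequality, both
  $|\nabla' U|^2$ and $|\nabla f|^2$ are at most
  $\frac{\delta}{4} \int_0^\delta |\nabla'\psi|^2 dz'$. Since
  $\| g \|_{\R^2} = \| \nabla f \|_{\R^2}$, we get
  \begin{align}
    \label{inside}
    \| \nabla' U \|_S^2 \le \frac{\delta^2}{4} \| \nabla'\psi \|_S^2,
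    \qquad
    \| g \|_S^2 \le \frac{\delta^2}{4} \| \nabla'\psi \|_S^2 .
  \end{align}

  Outside the slab, continue $U$ harmonically:
  \[
    \widehat U(\mathbf k, z) := e^{-|\mathbf k|(z - \delta)}
    \widehat f(\mathbf k) \quad (z > \delta), \qquad
    \widehat U(\mathbf k, z) := - e^{|\mathbf k| z}
    \widehat f(\mathbf k) \quad (z < 0).
  \]
  By Plancherel's theorem, each half-space contributes $[f]^2$ to the
  Dirichlet integral:
  \begin{align}
    \label{outside}
    \| \nabla U \|_{\R^3 \setminus S}^2 = 2 [f]^2 .
  \end{align}
  Likewise,
  $\| U \|_{\R^3 \setminus S}^2 = (2\pi)^{-2} \int |\mathbf k|^{-1}
  |\widehat f|^2 d^2 k$, which is finite because $\widehat f$ is
  bounded and square integrable. As $U$ has no jumps,
  $U \in H^1(\R^3)$. Lemma \ref{l:brown} now yields
  \[
    N(\phi) \le \| \phi\ez - \nabla U \|_{\R^3}^2
    = 2[f]^2 + \| \nabla' U \|_S^2 + \| \phi - \psi \|_S^2 .
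  \]

  For the opposite bound, observe that the exterior trace of
  $-\partial_z U$ equals $g$ on \emph{both} faces of the slab. We may
  therefore join the two exterior fields by vertical lines:
  \[
    \mathbf b := -\nabla U \quad \text{in } \R^3 \setminus S, \qquad
    \mathbf b := g \, \ez \quad \text{in } S .
  \]
  This field is divergence-free in each of the three regions, and its
  normal component has no jumps, so $\nabla \cdot \mathbf b = 0$ in
  $\R^3$. We have
  $\int_S \psi g \, d^3 r = 2 \int_{\R^2} f g \, d^2 r = 2[f]^2$, and
  $\| \mathbf b \|_{\R^3}^2 = 2[f]^2 + \| g \|_S^2$ by
  \eqref{outside}. Thus Lemma \ref{l:brown} yields
  \[
    N(\phi) \ge 2[f]^2 + 2 \int_S (\phi - \psi) g \, d^3 r
    - \| g \|_S^2
    \ge 2[f]^2 - 2 \| g \|_S^2 - \| \phi - \psi \|_S^2 .
  \]
  Inserting \eqref{inside} into the two bounds gives \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
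  Let $Z := D \times (0,\delta)$. Take any
  $\phi \in H^1(\Omega)$ with $|\phi| \le M$, let $\bar\phi$ be its
  average over $z$ in $D$, and apply Lemma \ref{l:key} with
  $\psi = \chi_\delta \phi$, so that
  $\bar\psi = \chi_\delta \bar\phi$. The cutoff is supported in $D$,
  equals $1$ on $D_{2\delta}$, and satisfies
  $0 \le \chi_\delta \le 1$ and $|\nabla\chi_\delta| \le 2/\delta$.
  Hence
  \[
    \| \nabla'\psi \|_S^2 \le 2 \| \nabla'\phi \|_Z^2 +
    8 \delta^{-2} \| \phi \|_{\Omega \setminus \Omega_{2\delta}}^2,
    \qquad
    \| \phi - \psi \|_S^2 \le
    \| \phi \|_{\Omega \setminus \Omega_{2\delta}}^2 .
  \]
  Together with \eqref{vol}, this gives
  \begin{align}
    \Big| \frac{\gamma}{2} N(\phi) - \frac{\gamma\delta^2}{4}
    [\chi_\delta \bar\phi]^2 \Big|
    & \le \frac{\gamma\delta^2}{2} \| \nabla'\phi \|_Z^2 +
      \frac{5\gamma}{2} \| \phi \|_{\Omega \setminus
      \Omega_{2\delta}}^2 \label{dipL2} \\
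    & \le \frac{\gamma\delta^2}{2} \| \nabla'\phi \|_Z^2 +
      10 \gamma \delta^2 M^2 |\partial D| . \label{dip}
  \end{align}

  We first prove (i). The function
  $W(t) + \frac12 t^2 = \frac14(1 + t^4)$ is convex, and
  $\delta \le \frac12$ by \eqref{small}. So Jensen's and Poincar\'e's
  inequalities on almost every vertical segment of $Z$ give
  \[
    \delta W(\bar\phi) - \int_0^\delta W(\phi) \, dz
    \le \frac12 \int_0^\delta (\phi - \bar\phi)^2 dz
    \le \frac12 \int_0^\delta |\partial_z \phi|^2 dz .
  \]
  Also $\| \nabla'\phi \|_Z^2 \ge \delta \| \nabla\bar\phi \|_D^2$, by
  Jensen's inequality. Dropping the non-negative local energy in
  $\Omega \setminus Z$ and using \eqref{dip} with
  $M = \| \phi \|_{L^\infty(\Omega)}$, we obtain
  \[
    \mathcal E(\phi) \ge \delta \int_D \Big( \frac12
    (1 - \gamma\delta^2) |\nabla\bar\phi|^2 + W(\bar\phi) \Big) d^2 r
    - \frac{\gamma\delta^2}{4} [\chi_\delta\bar\phi]^2
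    - 10 \gamma\delta^2 M^2 |\partial D| .
  \]
  Since $\gamma \le \alpha$, this implies \eqref{lower}.

  We turn to (ii). Let $M = \| \bar\phi \|_{L^\infty(D)}$ and
  $\phi(x,y,z) := w(x,y)$ in $\Omega$, where $w$ is the reflected
  extension of $\bar\phi$. By \eqref{refl}, \eqref{vol} and
  $W(\phi) \le \frac14 (1 + M^4)$, the local energy of $\phi$ in
  $\Omega \setminus Z$ is at most
  \[
    R := \delta \| \nabla\bar\phi \|_{D \setminus D_\delta}^2
    + \delta^2 (1 + M^4) |\partial D| .
  \]
  Put $\theta := 1 - 2\alpha\delta^2 \in [\frac12, 1]$ and write
  $-\frac{\theta\gamma}{2} N = -\frac{\gamma}{2} N +
  \alpha\gamma\delta^2 N$. We estimate the first of these terms by
  \eqref{dip}. For the second, \eqref{NQ} and \eqref{small} give
  $N(\phi) \le M^2 |\Omega| \le M^2 |\partial D|$. Therefore
  \begin{align*}
    \theta \mathcal E(\phi)
    & \le \delta \int_D \Big( \frac12 (\theta + \gamma\delta^2)
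      |\nabla\bar\phi|^2 + W(\bar\phi) \Big) d^2 r
      - \frac{\gamma\delta^2}{4} [\chi_\delta\bar\phi]^2
      + R + (10 + \alpha) \gamma \delta^2 M^2 |\partial D| \\
    & \le E(\bar\phi) \delta
      + \delta \| \nabla\bar\phi \|_{D \setminus D_\delta}^2
      + 4 \delta^2 (1 + \gamma^2)(1 + M^4) |\partial D| .
  \end{align*}
  In the last line we used
  $\theta + \gamma\delta^2 \le 1 - \alpha\delta^2$,
  $M^2 \le \frac12 (1 + M^4)$ and
  $1 + \frac12 (11 + \gamma)\gamma \le 4 (1 + \gamma^2)$. Dividing by
  $\theta \ge \frac12$ yields \eqref{upper}.
\end{proof}

\begin{remark}
  In part (i), boundedness of $\phi$ serves only to pass from
  \eqref{dipL2} to \eqref{dip}. The same proof thus shows that
  \[
    \mathcal E(\phi) \ge E(\bar\phi)\delta - \frac{5\gamma}{2}
    \| \phi \|_{L^2(\Omega \setminus \Omega_{2\delta})}^2
    \qquad \text{for every } \phi \in H^1(\Omega).
  \]
\end{remark}

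\begin{thebibliography}{9}

\bibitem{brown}
W.~F. Brown, Jr.
\newblock Approximate calculation of magnetostatic energies.
\newblock {\em J. Phys. Soc. Japan}, 17, Suppl. B-I:540--542, 1962.

\bibitem{dmrs}
G.~Di~Fratta, C.~B. Muratov, F.~N. Rybakov, and V.~V. Slastikov.
\newblock Variational principles of micromagnetics revisited.
\newblock {\em SIAM J. Math. Anal.}, 52(4), 2020. arXiv:1905.04568.

\bibitem{dms}
G.~Di~Fratta, C.~B. Muratov, and V.~V. Slastikov.
\newblock Reduced energies for thin ferromagnetic films with
  perpendicular anisotropy.
\newblock arXiv:2306.07634.

\bibitem{gj}
G.~Gioia and R.~D. James.
\newblock Micromagnetics of very thin films.
\newblock {\em Proc. R. Soc. Lond. Ser. A}, 453:213--223, 1997.

\bibitem{kmn}
H.~Kn\"upfer, C.~B. Muratov, and F.~Nolte.
\newblock Magnetic domains in thin ferromagnetic films with strong
  perpendicular anisotropy.
\newblock {\em Arch. Ration. Mech. Anal.}, 232:727--761, 2019.
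  arXiv:1702.01980.

\bibitem{ks}
R.~V. Kohn and V.~V. Slastikov.
\newblock Another thin-film limit of micromagnetics.
\newblock {\em Arch. Ration. Mech. Anal.}, 178:227--245, 2005.

\bibitem{ll}
E.~H. Lieb and M.~Loss.
\newblock {\em Analysis}, 2nd edition.
\newblock American Mathematical Society, Providence, RI, 2001.

\bibitem{m}
C.~B. Muratov.
\newblock A universal thin film model for Ginzburg-Landau energy with
  dipolar interaction.
\newblock arXiv:1702.01986, 2017. Statement numbers refer to this
  preprint.

\end{thebibliography}

\end{document}
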